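\documentclass{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\K}{{\mathbf k}}
\newcommand{\B}{{\mathfrak B}}
\newcommand{\A}{\mathcal{A}_{\infty}}
\newcommand{\li}{\mathcal{L}_\infty}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\cc}{{\mathfrak c}}
\newcommand{\dd}{{\mathfrak d}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\ga}{{\widetilde{\gamma}}}
\newcommand{\DEF}{{\underline{\texttt{Def}}}}
\newcommand{\DEL}{{\underline{\texttt{Del}}}}
\newcommand{\HOM}{{\underline{Hom}}}
\newcommand{\LIFT}{{\underline{\mathit{Lift}}}}
\newcommand{\W}{{\underline{W}}}
\newcommand{\F}{{\underline{F}_R}}

\usepackage{hyperref}

\begin{document}
\title[Deformations of morphisms]{A direct proof of Borisov's theorem on deformations of morphisms}
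\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An elementary proof is given that the cobar construction identifies the simplicial Deligne groupoid of an injective morphism of non-positively
graded dg associative algebras with the groupoid of its homotopical deformations. All morphisms of such algebras for which these two groupoids are
equivalent are determined.
\end{abstract}

\maketitle

\tableofcontents

To a morphism $\gamma:A\rightarrow B$ of dg associative algebras D.~Borisov (\cite{Bor}) attaches two simplicial groupoids that depend on a dg
Artin algebra $R$. The first, $\DEF^\gamma(R)$, is a homotopy fiber, defined after V.~Hinich (\cite{Hin1}). The second, $\DEL^\gamma(R)$, is formed
by the Maurer-Cartan elements of an $\li$-algebra $\g$ that computes the cohomology of M.~Gerstenhaber and S.D.~Schack (\cite{GS}). The main
theorem, \cite{Bor}(Theorem 1), states that the cobar construction is a weak equivalence $\DEL^\gamma(R)\rightarrow\DEF^\gamma(R)$ when $\gamma$
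is a cofibration between cofibrant non-positively graded algebras. We prove this for every injective morphism of non-positively graded algebras.

In section \ref{Fibers} we recall $\DEF^\gamma$ and reduce the theorem to two lifting properties. The proof in \cite{Bor} proceeds differently. It
uses Hinich's lemma that reduction modulo the maximal ideal is a fibration of simplicial categories (\cite{Hin1}(4.2.1)), passes to nerves, and
compares the nerves of two categories of resolutions. Hinich's lemma rests in turn on the homotopy invariance of tangent Lie algebras and of
Maurer-Cartan moduli. Another route would be to extend the main theorem of \cite{Hin1} to morphisms and then apply a simplicial Goldman-Millson
theorem. Our proof needs none of these results.

In section \ref{Cobar} we recall $\DEL^\gamma$ and make two observations. First, a deformation of an injective morphism can be absorbed into a
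change of coordinates on its codomain, so the higher operations of $\g$ play no role. Second, the coderivations of the bar construction of $\gamma$
map quasi-isomorphically to the derivations of its bar-cobar resolution. For a single algebra the second fact is well known.

In section \ref{Main} we deduce each lifting property from this quasi-isomorphism by one induction on powers of the maximal ideal. Inductions of
this kind go back to \cite{GM}. The first is a form of homotopy transfer (\cite{Kad}). The second writes a simplex of a mapping space as a gauge
transformation times the exponential of a coboundary, and it handles all homotopy groups at once. Such exponentials are familiar from the reduced
Deligne groupoid (\cite{Yek}). Deformations of diagrams of commutative algebras are treated, up to isomorphism, in \cite{MM},\cite{LM}, and other
constructions of $\li$-algebras for morphisms are given in \cite{FMY},\cite{FZ}.

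Finally we consider arbitrary morphisms of non-positively graded algebras. In \cite{Bor} the equivalence of $\DEL^\gamma$ and $\DEF^\gamma$ is
announced for all of them, by way of an invariance statement (\cite{Bor}(Proposition 5)). In that generality it is false: we show that it holds
exactly when $\gamma$ is injective or surjective. We also show that $\g$, taken up to quasi-isomorphism, does control $\DEF^\gamma$ in all cases.
The proof of the main theorem does not depend on this last part.

\textbf{Notation}
    The ground field $\K$ has characteristic 0, differentials have degree 1, and $(sM)^i=M^{i+1}$. Associative algebras are non-unital, and
    $T(M):=\bigoplus_{r>0}M^{\otimes r}$. Throughout, $R=\K\oplus\m$ is a finite dimensional non-positively graded commutative dg algebra, with $\m$
    a nilpotent dg ideal. We put $I_k:=\m^k/\m^{k+1}$, and an overline denotes reduction modulo $\m$.

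    A morphism $Y=(Y_0\rightarrow Y_1)$, considered as an object, is called an \emph{arrow}. A map or a (co)derivation of arrows is a pair of such,
    forming a commutative square. Quasi-isomorphisms, surjections and functors are understood componentwise.

    By $\Omega_n$ we denote the polynomial forms on the $n$-simplex, and by $J_n$ the dg ideal of forms that restrict to zero on its boundary
    ($J_0=\K$). Compatible forms on the faces extend to the simplex, and the cohomologies of $\Omega_n$ and of $J_n$ are one-dimensional
    (\cite{BG}(1.,2.)).

\section{Deformations as a homotopy fiber}\label{Fibers}

We start with standard facts (\cite{Hin2}(2.2,4.1,4.8)). Quasi-isomorphisms and surjections are the weak equivalences and fibrations of a model
structure on dg $R$-algebras, and therefore on their arrows. Cofibrations of algebras are the retracts of maps obtained by adjoining free
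generators in stages, with the differential of each generator lying in the preceding stage. An arrow $Y$ is cofibrant if and only if it is a
cofibration between cofibrant algebras. It is then injective, and its components are projective graded $R$-modules, so that
\begin{equation}\label{Flat}
    \m^kY/\m^{k+1}Y=I_k\otimes\overline{Y}.
\end{equation}
In particular a map of cofibrant arrows is a quasi-isomorphism if its reduction is one.

The mapping spaces are $\HOM_n(Y,Z):=Hom(Y,\Omega_n\otimes Z)$. For cofibrant $Y$ the functor $\HOM(Y,-)$ takes surjections to Kan fibrations,
since filling a horn amounts to lifting a map from $Y$ along a surjective quasi-isomorphism. Quasi-isomorphisms between cofibrant arrows have
homotopy inverses. Let $\W(R)$ be the simplicial category of cofibrant arrows over $R$, in which we keep only those components of the mapping
spaces that consist of quasi-isomorphisms.

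A simplicial functor is a weak equivalence if it is one on all mapping spaces and is essentially surjective on the categories $\pi_0$ of
components. In the model structure of \cite{Ber} reduction factors, functorially, as
    $$\W(R)\overset{j}{\longrightarrow}\W'\overset{\pi}{\longrightarrow}\W(\K),$$
where $j$ is a weak equivalence and $\pi$ is a fibration. In particular $\pi$ is a Kan fibration on mapping spaces.
\begin{definition}(\cite{Hin1}(2.1), \cite{Bor}(Definition 3))
    Let $X$ be a cofibrant replacement of $\gamma$. \textbf{The groupoid of homotopical deformations} $\DEF^\gamma(R)$ is the homotopy fiber of
    reduction at $X$, i.e. the fiber of $\pi$ over $X$ and $Id_X$.
\end{definition}
Up to weak equivalence the choice of $X$ is immaterial. For cofibrant $Y,Z$ with reduction $X$, let $\LIFT(Y,Z)$ be the fiber of
$\HOM(Y,Z)\rightarrow\HOM(X,X)$ over $Id_X$. It lies in $\W(R)$ by (\ref{Flat}).
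\begin{lemma}\label{Criterion}
    Let $F:\underline{D}\rightarrow\W(R)$ be a simplicial functor, whose reduction is constant at $X$. Suppose that
    \begin{itemize}
    \item[(a)] for any cofibrant $Y$ over $R$, every quasi-isomorphism $u:X\rightarrow\overline{Y}$ is the reduction of a map $v:F(x)\rightarrow Y$,
        for some $x\in\underline{D}$;
    \item[(b)] all maps $\underline{D}(x,y)\rightarrow\LIFT(F(x),F(y))$ are weak equivalences.
    \end{itemize}
    Then $jF:\underline{D}\rightarrow\DEF^\gamma(R)$ is a weak equivalence.
\end{lemma}
\textbf{Proof:}
    The map $\HOM(F(x),F(y))\rightarrow\HOM(X,X)=\HOM(F(x),X)$ is a Kan fibration, because $F(y)\rightarrow X$ is surjective. So on mapping spaces
    $j$ is a weak equivalence between Kan fibrations over $\W(\K)(X,X)$, and hence between their fibers. By (b), $jF$ is a weak equivalence on
    mapping spaces.

    Let $z\in\DEF^\gamma(R)$. Since $j$ is a weak equivalence, $\pi_0(\W')$ is a groupoid and there is a morphism $a:j(Y)\rightarrow z$ for some $Y$.
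    Apply (a) to a homotopy inverse $u$ of $\pi(a)$. Then $\pi(a\circ j(v))$ is joined to $Id_X$ by a path. Lifting this path we get a morphism
    $a':jF(x)\rightarrow z$ in $\DEF^\gamma(R)$. For any $z'\in\DEF^\gamma(R)$, composition with $a'$ is a weak equivalence
    $\W'(z',jF(x))\rightarrow\W'(z',z)$ over $\W(\K)(X,X)$, hence also on the fibers. Therefore $a'$ is invertible in $\pi_0(\DEF^\gamma(R))$.
$\blacksquare$

\section{Deformations of the bar construction}\label{Cobar}

From now on $A$ and $B$ are non-positively graded.

\subsection{Simplicial Deligne groupoid}

Let $C=\B\gamma$ be the bar construction of $\gamma$, i.e. the arrow of dg coalgebras $\ga:T(sA)\rightarrow T(sB)$. We write $\gamma$ also for the
map $sA\rightarrow sB$. Coderivations of a tensor coalgebra, and morphisms between tensor coalgebras, correspond bijectively to their compositions
with the projection $pr$ onto the cogenerators. Thus pairs of coderivations of $C_0$ and $C_1$ form the dg Lie algebra
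    $$\h:=Hom(T(sA),sA)\oplus Hom(T(sB),sB).$$
Borisov's $\li$-algebra is $\g:=\h\oplus s^{-1}Hom(T(sA),sB)$. By construction its Maurer-Cartan equation is the system defining two
$\A$-structures and an $\A$-morphism between them, and $\exp\h$ acts on the solutions by conjugation. Written out, the definition of the groupoid
is as follows.
\begin{definition}(\cite{Bor}(Definition 8))
    An object of \textbf{the simplicial Deligne groupoid} $\DEL^\gamma(R)$ is an arrow of dg $R$-coalgebras
        $$\varphi:(R\otimes C_0,b_0)\rightarrow(R\otimes C_1,b_1)$$
    with reduction $C$, the comultiplications being undeformed. An $n$-simplex of a mapping space is an isomorphism between the $\Omega_n$-linear
    extensions of two such arrows, of the form $e^h$ with $h\in(\Omega_n\otimes\m\otimes\h)^0$.
\end{definition}
Let $\cc\subset\h$ be the dg Lie subalgebra of coderivations of the arrow $C$, i.e. of pairs that commute with $\ga$. Let
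$\DEL_\cc(R)\subset\DEL^\gamma(R)$ be the full simplicial subcategory on the objects with $\varphi=\ga$. These objects are the
$x\in(\m\otimes\cc)^1$ with $dx+\frac{1}{2}[x,x]=0$. Since $e^h$ commutes with $\ga$ only if its logarithm does, the morphisms between them lie in
    $$G_n:=\exp(\Omega_n\otimes\m\otimes\cc)^0.$$
So $\DEL_\cc$ is the usual simplicial Deligne groupoid of the dg Lie algebra $\cc$ (\cite{Hin1}(3.1)).
\begin{lemma}\label{Straight}
    If $\gamma$ is injective or surjective, every object of $\DEL^\gamma(R)$ is isomorphic to an object of $\DEL_\cc(R)$.
\end{lemma}
\textbf{Proof:}
    Put $\phi:=pr\circ(\varphi-\ga)$, and let $\rho:sB\rightarrow sA$ be a graded linear one-sided inverse of $\gamma$. If $\gamma$ is injective,
    define a coalgebra endomorphism $\psi$ of $R\otimes C_1$ by $pr\circ\psi=pr+\phi\circ T(\rho)$. Then $\varphi=\psi\circ\ga$. If $\gamma$ is
    surjective, define $\psi$ on $R\otimes C_0$ by $pr\circ\psi=pr+\rho\circ\phi$. Then $\varphi=\ga\circ\psi$. In both cases $\psi$ is the identity
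    modulo $\m$, hence the exponential of an element of $(\m\otimes\h)^0$. Transporting the differential along $\psi$ gives the required object.
$\blacksquare$

\subsection{Coderivations and derivations}

Assume that $\gamma$ is injective. Let $X:=\Omega C$ be the cobar construction, i.e. the arrow of free algebras on $V:=s^{-1}C$ with the usual
differential $\partial$. The counit $\epsilon:X\rightarrow\gamma$, given on the generators by $pr$, is a quasi-isomorphism (\cite{HMS},
\cite{LV}(2.3)).

The functor $\F$ of \cite{Bor} applies the cobar construction to the objects and morphisms of $\DEL^\gamma(R)$. Its reduction is constant at $X$.
On $\DEL_\cc(R)$ it has a simple form. A coderivation of $C$ acts on $V$, and hence on $X$ by a derivation that commutes with the quadratic part of
$\partial$. This makes $\cc$ a dg Lie subalgebra of $Der(X,X)$, and
    $$\F(x)=(R\otimes X,D_x),\qquad D_x:=\partial+x,\qquad\F(e^\theta)=e^\theta.$$
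Here and below $\partial$ includes the differential of the coefficients.

The arrow $V$ is injective, and both $V$ and $R$ are non-positively graded. So $D_x$ of a generator involves only generators of higher degree.
Adjoining the generators of $V_0$, and then those of a complement in $V_1$, each in the order of decreasing degree, we see that $\F(x)$ is
cofibrant. By lemma \ref{Straight} it follows that $\F$ maps all of $\DEL^\gamma(R)$ to $\W(R)$.

For an injective arrow of complexes $U$ and any arrow of complexes $Z$ there is an exact sequence
\begin{equation}\label{Exact}
    0\rightarrow Hom(U_1/U_0,Z_1)\rightarrow Hom(U,Z)\rightarrow Hom(U_0,Z_0)\rightarrow 0.
\end{equation}
Therefore $Hom(U,-)$ preserves surjections and quasi-isomorphisms.
\begin{lemma}\label{Key}
    Let $u:X\rightarrow Z$ be a quasi-isomorphism of arrows of dg $\K$-algebras, and let $E$ be a complex with finite dimensional total cohomology.
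    Then composition with $u$ is a quasi-isomorphism
        $$E\otimes\cc\rightarrow Der(X,E\otimes Z),$$
    where the derivations are taken along $u$.
\end{lemma}
\textbf{Proof:}
    As functors of $E$ both sides preserve homotopies, shifts and finite sums, so we can take $E=\K$. A derivation is freely determined by its
    values on $V$, hence
        $$Der(X,Z)=\prod_{r>0}Hom(V^{(r)},Z),$$
    where $V^{(r)}\subset V$ is spanned by the tensors of length $r$. Apart from the internal differential of $V^{(r)}$, the map
    $\partial|_{V^{(r)}}$ involves only shorter generators. So $Der(X,Z)$ has a complete decreasing filtration, whose quotients are the complexes
    $Hom(V^{(r)},Z)$. By (\ref{Exact}), $u_*:Der(X,X)\rightarrow Der(X,Z)$ is a quasi-isomorphism.

    This applies in particular to $\epsilon$. The restriction of $\epsilon_*$ to $\cc$ is an isomorphism onto $Der(X,\gamma)=Hom(V,\gamma)$, since
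    up to suspension it is $\theta\mapsto pr\circ\theta$. Hence $\cc\rightarrow Der(X,X)$ is a quasi-isomorphism, and so is its composition with
    $u_*$.
$\blacksquare$

\section{Comparison of the two groupoids}\label{Main}

We keep $\gamma$ injective and verify the two conditions of lemma \ref{Criterion} for $\DEL_\cc(R)$. For the first one we construct the deformation
and the map simultaneously.
\begin{proposition}\label{Objects}
    Let $Y$ be a cofibrant arrow over $R$. Every quasi-isomorphism $u:X\rightarrow\overline{Y}$ lifts to a map $v:\F(x)\rightarrow Y$, for some
    $x\in\DEL_\cc(R)$.
\end{proposition}
\textbf{Proof:}
    Take any $x\in(\m\otimes\cc)^1$ and any map $v:R\otimes X\rightarrow Y$ of arrows of graded $R$-algebras that lifts $u$. Such a $v$ exists,
    since $Hom(V,-)$ preserves surjections. We have to make the two errors
        $$\kappa:=D_x^2\in\m\otimes\cc,\qquad\omega:=vD_x-d_Yv$$
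    vanish. The second one is an $R$-linear derivation along $v$ with values in $\m Y$, and
        $$[D_x,\kappa]=0,\qquad d_Y\omega+\omega D_x=v\kappa.$$
    Suppose both errors vanish modulo $\m^k$, $k\geq 1$. By (\ref{Flat}) they define $\kappa_k\in I_k\otimes\cc$ and
    $\omega_k\in Der(X,I_k\otimes\overline{Y})$, and the identities above become $d\kappa_k=0$, $d\omega_k=u\kappa_k$. This is a cocycle in the cone
    of the quasi-isomorphism of lemma \ref{Key}. Hence
        $$\kappa_k=d\theta,\qquad\omega_k=u\theta-d\xi$$
    for some $\theta\in(I_k\otimes\cc)^1$ and $\xi\in Der(X,I_k\otimes\overline{Y})^0$. Lift $\theta$ to $\m^k\otimes\cc$ and $\xi|_V$ to a map
    $V\rightarrow\m^kY$. Replace $x$ by $x-\theta$ and $v|_V$ by $v|_V-\xi|_V$. Modulo $\m^{k+1}$ the new errors are $\kappa_k-d\theta=0$ and
    $\omega_k-u\theta+d\xi=0$. Since $\m$ is nilpotent, finitely many steps suffice.
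$\blacksquare$

\begin{proposition}\label{Morphisms}
    For $x,y\in\DEL_\cc(R)$ the inclusion
        $$\DEL_\cc(R)(x,y)\subset\LIFT(\F(x),\F(y))$$
    is a weak equivalence.
\end{proposition}
\textbf{Proof:}
    Write $\dd(E):=Der(X,E\otimes X)$. An $n$-simplex on the right is an $\Omega_n\otimes R$-linear algebra endomorphism $f$ of
    $\Omega_n\otimes R\otimes X$ that is the identity modulo $\m$ and satisfies $fD_x=D_yf$. Being unipotent, $f$ lies in
    $\exp\dd(\Omega_n\otimes\m)^0$. It belongs to the left hand side if and only if $f\in G_n$. Each side is empty or isomorphic to a simplicial
    group, so both are Kan complexes. It is therefore enough to take an $f$ whose faces lie in $G_{n-1}$ (no condition if $n=0$) and to deform it
    into $G_n$ relative to the boundary.

    We claim that
    \begin{equation}\label{Factor}
        f=g\,e^{[D_x,\eta]},\qquad g\in G_n,\quad\eta\in\dd(J_n\otimes\m)^{-1}.
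    \end{equation}
    This suffices. Indeed $[D_x,\eta]$ commutes with $D_x$, so $gD_x=D_yg$. For the same reason $g\,e^{[D_x,t\eta]}$, with coefficients in
    $\Omega_n\otimes\K[t,dt]$, defines a map $\Delta^n\times\Delta^1\rightarrow\LIFT(\F(x),\F(y))$. It is a homotopy between $g$ and $f$ that is
    constant on the boundary.

    To prove (\ref{Factor}) we find, for each $k\geq 1$, elements $g,\eta$ as there, such that
        $$g^{-1}f\,e^{-[D_x,\eta]}=e^\xi,\qquad\xi\in\dd(J_n\otimes\m^k)^0.$$
    For $k=1$ take $\eta=0$ and any $g\in G_n$ with the same faces as $f$, obtained by extending the logarithms of these faces to the simplex. Given
    a solution for $k$, we have
        $$e^\xi D_xe^{-\xi}-D_x=g^{-1}D_yg-D_x.$$
    The left hand side lies in $\dd(J_n\otimes\m^k)$ and equals $-d\xi$ modulo $\m^{k+1}$. The right hand side lies in
    $\Omega_n\otimes\m\otimes\cc$. So both lie in $J_n\otimes\m^k\otimes\cc$, and $\xi$ defines a cocycle in
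        $$\dd(J_n\otimes I_k)/(J_n\otimes I_k\otimes\cc).$$
    This complex is acyclic by lemma \ref{Key} with $u=Id_X$. Hence $\xi\equiv\theta+d\zeta$ modulo $\m^{k+1}$, for some
    $\theta\in(J_n\otimes\m^k\otimes\cc)^0$ and $\zeta\in\dd(J_n\otimes\m^k)^{-1}$. Replacing $g$ by $ge^\theta$ and $\eta$ by $\eta+\zeta$ changes
    $\xi$ to $\xi-\theta-d\zeta\equiv 0$ modulo $\m^{k+1}$, which is a solution for $k+1$. When $\m^k=0$ we get (\ref{Factor}).
$\blacksquare$

\begin{theorem}\label{MainTheorem}
    Let $\gamma$ be an injective morphism of non-positively graded dg associative algebras, for instance a cofibration between cofibrant ones. Then
    $\F$ induces a weak equivalence $\DEL^\gamma(R)\rightarrow\DEF^\gamma(R)$, natural in $R$.
\end{theorem}
\textbf{Proof:}
    By propositions \ref{Objects}, \ref{Morphisms} and lemma \ref{Criterion}, the restriction of $j\F$ to $\DEL_\cc(R)$ is a weak equivalence. By
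    lemma \ref{Straight}, so is the inclusion of $\DEL_\cc(R)$ in $\DEL^\gamma(R)$. Naturality holds because the cobar construction commutes with
    base change.
$\blacksquare$

\subsection{Arbitrary morphisms}

Contrary to \cite{Bor}(Proposition 5), $\DEL^\gamma$ is not invariant under quasi-isomorphisms. Let $A=B\neq 0$ be acyclic with zero product, and
let $\gamma=0$. This arrow is quasi-isomorphic to $0\rightarrow 0$, whose Deligne groupoid is a point. But over $\K[t]/(t^2)$ its deformations $0$
and $t\cdot Id$ are not isomorphic. Here we determine what is true without injectivity.

Any $\gamma$ has an injective replacement. Let $K:=\K[\tau]\otimes A$, where $\tau$ has degree $-1$ and $d\tau=1$. It is an acyclic algebra. Put
    $$B':=B\times K,\qquad\gamma':A\rightarrow B',\quad a\mapsto(\gamma(a),1\otimes a),$$
and let $p:B'\rightarrow B$ be the projection. Denote by $\g',\cc'$ the algebras attached to $\gamma'$.

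We now need the operations of $\g$ (\cite{Bor}(Definition 6)). Write its elements as $(\alpha,\beta,\phi)$, and let a hat denote the coderivation
defined by a cochain. Up to signs one takes the internal differential and the symmetrizations of
\begin{equation}\label{Operations}
    \alpha_1\circ\widehat{\alpha}_2,\qquad\beta_1\circ\widehat{\beta}_2,\qquad\phi\circ\widehat{\alpha},\qquad
    \beta\circ(\phi_1\otimes\dots\otimes\phi_m),
\end{equation}
and twists them by the Maurer-Cartan element formed by the two products and $\gamma$. As a complex, $\g$ is the shifted cone of
    $$\delta:\h\rightarrow Hom(T(sA),sB),\qquad\delta(\alpha,\beta)=\beta\circ\ga-\gamma\circ\alpha.$$
The last two operations in (\ref{Operations}) take only one argument from $\h$. Hence the dg Lie algebra $\cc=\ker\delta$ is an $\li$-subalgebra of
$\g$. Its inclusion is a quasi-isomorphism if $\delta$ is onto, and this is so when $\gamma$ is injective or surjective.
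\begin{proposition}\label{General}
    For every $\gamma$ the $\li$-algebra $\g$ is quasi-isomorphic to the dg Lie algebra $\cc'$, and $\DEL_{\cc'}$ is weakly equivalent to
    $\DEF^\gamma$.
\end{proposition}
\textbf{Proof:}
    Since $\Omega\B\gamma'$ is a cofibrant replacement of $\gamma$, the second claim follows from theorem \ref{MainTheorem} and lemma
    \ref{Straight}. Let $\g''\subset\g'$ consist of the triples with $p\circ\beta=\beta_B\circ T(p)$ for some, necessarily unique, cochain $\beta_B$
    on $B$. It is closed under the internal differential and (\ref{Operations}), and contains the twisting element. The surjection
        $$q:\g''\rightarrow\g,\qquad(\alpha,\beta,\phi)\mapsto(\alpha,\beta_B,p\circ\phi)$$
    preserves all these data, so it is a strict $\li$-morphism. We have
        $$\g'/\g''=Hom(\ker T(p),sB),$$
        $$\ker q=Hom(T(sB'),sK)\oplus s^{-1}Hom(T(sA),sK).$$
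    Both complexes are complete for the filtration by the number of arguments. The quotients of this filtration are finite extensions of
    $Hom$-complexes with acyclic source or target. So both are acyclic, and $\cc'\rightarrow\g'\leftarrow\g''\rightarrow\g$ are quasi-isomorphisms.
$\blacksquare$

\begin{theorem}
    Let $\gamma$ be a morphism of non-positively graded dg associative algebras. The functors $\DEL^\gamma$ and $\DEF^\gamma$ are weakly equivalent
    if and only if $\gamma$ is injective or surjective.
\end{theorem}
\textbf{Proof:}
    The injective case is theorem \ref{MainTheorem}. Let $\gamma$ be surjective, and put $\cc'':=\cc'\cap\g''$. Every $\phi:T(sA)\rightarrow sB'$ is
    of the form $\beta\circ\widetilde{\gamma'}-\gamma'\circ\alpha$ with $(\alpha,\beta,0)\in\g''$. Indeed, choose $\alpha$ with
    $\gamma\circ\alpha=-p\circ\phi$, and extend $\phi+\gamma'\circ\alpha$ along the injection $\widetilde{\gamma'}$ to a map
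    $\beta:T(sB')\rightarrow sK$. Hence $\cc''\subset\g''$ is a quasi-isomorphism, as are $\cc'\subset\g'$ and $\cc\subset\g$. By the previous proof,
    $\cc'\leftarrow\cc''\overset{q}{\rightarrow}\cc$ are quasi-isomorphisms of dg Lie algebras. Any such quasi-isomorphism induces weak equivalences
    of simplicial Deligne groupoids over every $R$ (\cite{Hin1}(3.3.2)). With lemma \ref{Straight} and proposition \ref{General} we get
        $$\DEL^\gamma\simeq\DEL_\cc\simeq\DEL_{\cc'}\simeq\DEF^\gamma.$$

    Now let $\gamma$ be neither injective nor surjective. Choose homogeneous $0\neq a\in\ker\gamma$ and $b\in B\setminus\gamma(A)$. Put
    $w:=(sa)^{\otimes r}$, with $r$ so large that $n:=\deg(sb)-\deg(w)\geq 0$. Choose $\phi\in Hom(T(sA),sB)$ of degree $n$ with $\phi(w)=sb$. Let
    $\m$ have zero product and a basis $\sigma,d\sigma$, where $\deg(\sigma)=-n-1$. Then
        $$\phi':=d(\sigma\otimes\phi)=d\sigma\otimes\phi\pm\sigma\otimes d\phi$$
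    is a cocycle of degree 0. Since $\m^2=0$, the triple $(0,0,\phi')$ is an object of $\DEL^\gamma(R)$. If it were isomorphic to the trivial one, we
    would have $\phi'=\delta(h)$ with $h\in\m\otimes\h$. As $\ga(w)=0$, this would give $\phi'(w)\in\m\otimes s\gamma(A)$, whereas the coefficient of
    $d\sigma$ in $\phi'(w)$ is $sb$. So $\DEL^\gamma(R)$ is not connected. On the other hand $\m$ is acyclic, so by proposition \ref{General} the set
    of components of $\DEF^\gamma(R)$ is $H^1(\m\otimes\cc')=0$.
$\blacksquare$

\begin{thebibliography}{Hin2}

\bibitem[Ber]{Ber} J.E.~Bergner, \emph{A model category structure on the category of simplicial categories}, Trans. Amer. Math. Soc. 359 (2007),
2043--2058.

\bibitem[Bor]{Bor} D.V.~Borisov, \emph{Formal deformations of morphisms of associative algebras}, arXiv:math/0506486 (2005).

\bibitem[BG]{BG} A.K.~Bousfield, V.K.A.M.~Gugenheim, \emph{On PL de Rham theory and rational homotopy type}, Mem. Amer. Math. Soc. 179 (1976).

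\bibitem[FMY]{FMY} Y.~Fr\'egier, M.~Markl, D.~Yau, \emph{The $L_\infty$-deformation complex of diagrams of algebras}, arXiv:0812.2981.

\bibitem[FZ]{FZ} Y.~Fr\'egier, M.~Zambon, \emph{Simultaneous deformations of algebras and morphisms via derived brackets}, arXiv:1301.4864.

\bibitem[GS]{GS} M.~Gerstenhaber, S.D.~Schack, \emph{On the deformation of algebra morphisms and diagrams}, Trans. Amer. Math. Soc. 279 (1983),
1--50.

\bibitem[GM]{GM} W.M.~Goldman, J.J.~Millson, \emph{The deformation theory of representations of fundamental groups of compact K\"ahler manifolds},
Publ. Math. IH\'ES 67 (1988), 43--96.

\bibitem[Hin1]{Hin1} V.~Hinich, \emph{Deformations of homotopy algebras}, Comm. Algebra 32 (2004), 473--494; arXiv:math/9904145.

\bibitem[Hin2]{Hin2} V.~Hinich, \emph{Homological algebra of homotopy algebras}, Comm. Algebra 25 (1997), 3291--3323.

\bibitem[HMS]{HMS} D.~Husemoller, J.C.~Moore, J.~Stasheff, \emph{Differential homological algebra and homogeneous spaces}, J. Pure Appl. Algebra 5
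(1974), 113--185.

\bibitem[Kad]{Kad} T.V.~Kadeishvili, \emph{On the homology theory of fibre spaces}, Russian Math. Surveys 35:3 (1980), 231--238.

\bibitem[LM]{LM} E.~Lepri, M.~Manetti, \emph{On deformations of diagrams of commutative algebras}, arXiv:1902.10436.

\bibitem[LV]{LV} J.-L.~Loday, B.~Vallette, \emph{Algebraic operads}, Grundlehren Math. Wiss. 346, Springer, 2012.

\bibitem[MM]{MM} M.~Manetti, F.~Meazzini, \emph{Deformations of algebraic schemes via Reedy-Palamodov cofibrant resolutions}, arXiv:1810.08570.

\bibitem[Yek]{Yek} A.~Yekutieli, \emph{MC elements in pronilpotent DG Lie algebras}, arXiv:1103.1035.

\end{thebibliography}

\end{document}
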